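\documentclass[a4paper,reqno]{amsart}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wp}{W_{\mathrm{pot}}}
\newcommand{\Wo}{W_{\mathrm{open}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Stable storage of magnetic energy]{Stable storage of magnetic energy by
linked flux tubes, and its relation to the open field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Aly--Sturrock limit is commonly taken to mean that an anchored, unknotted
magnetic field cannot stably hold more energy than the open field with the same
boundary flux. We show that it can. We construct smooth fields in a half-space
whose free energy exceeds the energy needed to open the field by any prescribed
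factor, and which keep this excess under every three-dimensional ideal
deformation, however large, unless the energy is first raised by a definite
amount. The barrier is due to the link of two arches of flux. In particular,
ideal relaxation of these fields never brings the energy down to that of the
open field.
\end{abstract}

\maketitle

\section{Introduction}

In the usual model of the solar corona a magnetic field is frozen into a perfect
conductor of negligible pressure, and its lines are held at a rigid boundary.
Two energies are then fixed by the boundary flux alone. One is the energy $\Wp$
of the potential field, which is the least possible. The other is the energy
$\Wo$ of the open field, all of whose lines run to infinity. An eruption that
opens the field can be paid for magnetically only if more than $\Wo$ was stored
beforehand. Aly \cite{aly84,aly91} and Sturrock \cite{sturrock91} argued that a
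force-free field with anchored, unknotted lines never has this much energy.

For the energy budget of an eruption what matters is whether the excess can be
held \emph{stably}. An equilibrium that a kink would destroy is of no use as a
store, and stability within a symmetry class leaves the matter undecided. There
is also a good reason to expect a negative answer: the twist and shear of a
field can be pushed out to infinity, leaving the open field behind. This
reasoning, however, concerns the end point of a deformation and ignores the
energy along the way. The question we answer is the following. Can an anchored,
unknotted field be trapped above $\Wo$ by an energy barrier that no ideal
deformation gets round?

An example shows where the difficulty lies. Take two parallel strips of positive
flux, strongest at their middle, and lay a thin flux tube along the channel
between them, with its feet near the two ends. The ambient field presses on the
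tube, so that each unit of its length costs energy in proportion to the local
field strength. The tube would be much cheaper if it rose from its feet to a
great height, but the stronger field just above the channel holds it down. This
does not yet give a barrier. The tube need not move as a whole: a very thin
strand can be lifted out at very small cost, then another, and so on.

Now place a small second arch across the tube, like a staple. Each line of the
tube is linked with each line of the staple. No strand, however thin, can leave
the middle of the channel unless \emph{all} of the staple is stretched, and
that has a definite price.

Equilibria with more than the open field energy have been computed before, using
detached flux \cite{hu03,flyer04} or interlocking flux systems with current
sheets \cite{choe02}. Our results go beyond these computations in three
respects.
\begin{enumerate}
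\item The barrier is proved, and it holds against all ideal deformations. No
symmetry, smallness, incompressibility or condition at infinity is imposed on
them.
\item There is no detached flux and no line is knotted. The only entanglement is
that of one arch passing over another, which footpoint motions can produce.
\item The trapped free energy $W-\Wp$ is an arbitrarily large multiple of the
opening energy $\Wo-\Wp$.
\end{enumerate}
Our statements concern energy and relaxation. We do not prove that the relaxed
state is a smooth field.

Section~\ref{sec:results} states the main theorem and describes the ambient
field. In Section~\ref{sec:tubes} we insert the two tubes and prove the theorem.
Section~\ref{sec:crit} examines the scope of the construction, and
Section~\ref{sec:disc} compares it with earlier work.

\section{Results: Trapped energy and the ambient field}
\label{sec:results}

Let $H=\{X=(x,y,z):z\ge0\}$. By a \emph{field} we mean a smooth divergence-free
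vector field $B$ on $H$ whose boundary flux $f=B_z|_{z=0}$ has compact support.
We identify $B$ with its flux 2-form
$B_x\,dy\wedge dz+B_y\,dz\wedge dx+B_z\,dx\wedge dy$. Its energy is
$W(B)=\frac12\int_H|B|^2$. Put
\[
\varphi_f(X)=\frac1{2\pi}\int_{\partial H}\frac{f(Y)}{|X-Y|}\,dY .
\]
The potential field with flux $f$ is $-\nabla\varphi_f$. The open field is
obtained from $-\nabla\varphi_{|f|}$ by reversing the lines that start where
$f<0$. Their energies are
\begin{equation}\label{eq:energies}
\Wp=\frac12\int_{\partial H}f\,\varphi_f,\qquad
\Wo=\frac12\int_{\partial H}|f|\,\varphi_{|f|}.
\end{equation}

\begin{defn}\label{def:ideal}
Let $g_t$, $0\le t\le1$, be smooth diffeomorphisms of $H$ that fix $\partial H$
pointwise, with $g_0$ the identity and $(t,X)\mapsto g_t(X)$ continuous. The
family of fields given by
\[
B_t(g_t(X))=\frac{Dg_t(X)\,B_0(X)}{\det Dg_t(X)}
\]
is called an ideal deformation of $B_0$.
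\end{defn}

Thus $g_t$ carries the flux form and the lines of $B_0$ to those of $B_t$. The
boundary flux, and with it $\Wp$ and $\Wo$, does not depend on $t$.

\begin{thm}\label{thm:main}
For every $K>1$ there are a field $B_0$ of finite energy and a number $\delta>0$
with the following properties.
\begin{enumerate}
\item Almost every line of $B_0$ starts on $\partial H$ and is unknotted. Those
that return to $\partial H$ form two flux tubes, which a motion of the footpoints
turns into two separate arches. The others run to infinity.
\item $\Wo>\Wp$, and every ideal deformation of $B_0$ with
$W(B_t)\le W(B_0)+\delta$ for all $t$ satisfies
\begin{equation}\label{eq:main}
W(B_t)-\Wp\ \ge\ K\,(\Wo-\Wp)\qquad\text{for all }t .
\end{equation}
\end{enumerate}
\end{thm}

A version with zero net flux, in which almost every line has both feet on the
boundary, is given in Section~\ref{sec:crit}.

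The theorem applies to any smooth line-tied motion in which the field is frozen
in and the sum of kinetic and magnetic energy does not increase. If such a
motion starts from $B_0$ with kinetic energy at most $\delta$, then
\eqref{eq:main} holds for as long as it exists. The theorem also shows that the
Lorentz force can be relaxed away, in the weak sense, without losing the excess.

\begin{cor}\label{cor:relax}
Let $\mathcal C$ be the set of fields reached from $B_0$ by ideal deformations
along which $W\le W(B_0)+\delta$, and let $W_*=\inf_{\mathcal C}W$. Then
$W_*>\Wo$. If $B^{(n)}\in\mathcal C$ and $W(B^{(n)})\to W_*$, then
$\curl B^{(n)}\times B^{(n)}\to0$ in the sense of distributions in the interior
of $H$.
\end{cor}

\begin{proof}
The first claim follows from \eqref{eq:main}. Let $v$ be a smooth vector field
with compact support in the interior of $H$, and let $g_s$ be its flow. The
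energy of $B^{(n)}$ after transport by $g_s$ is
\[
F_n(s)=\frac12\int_H\frac{|Dg_s\,B^{(n)}|^2}{\det Dg_s}.
\]
For $|s|\le1$ the first two derivatives of $F_n$ are bounded uniformly in $n$.
Since $W_*\le W(B_0)$, there is an $s_0>0$ such that the transported field lies
in $\mathcal C$ for $|s|\le s_0$ and all large $n$. Hence $F_n(s)\ge W_*$ there,
and
\[
|F_n'(0)|\le\frac{W(B^{(n)})-W_*}{s}+Cs\qquad(0<s\le s_0).
\]
It follows that $F_n'(0)=-\int(\curl B^{(n)}\times B^{(n)})\cdot v$ tends to
zero.
\end{proof}

We turn to the ambient field. From now on $K$ is fixed and $\mu=1/(2K+1)$.

\begin{lem}\label{lem:channel}
There are a smooth, compactly supported function $h\ge0$ on $\partial H$, even in
$x$ and in $y$ and vanishing near the $y$-axis, and numbers $\frac12<R<R'<1$ and
$r>0$, such that $\varphi=\varphi_h$ and $u(y)=\varphi(0,y,0)$ satisfy:
\begin{enumerate}
\item $\partial_z\varphi<0$ for $z>0$, $\ y\,\partial_y\varphi<0$ for $y\ne0$,
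and the origin is the only zero of $\nabla\varphi$ in $H$;
\item $u(R)<\mu\,u(0)$;
\item $|\nabla\varphi(x,y,z)|\ge|u'(y)|$ on
$U=\{X\in H:|y|\le R',\ x^2+z^2\le r^2\}$.
\end{enumerate}
\end{lem}

The proof is a computation, which we defer to the appendix. Part 3 says that the
floor of the channel is a valley of the field strength. Note that
$\nabla\varphi=(0,u'(y),0)$ on the $y$-axis. We write
\[
W_0=\frac12\int_H|\nabla\varphi|^2=\frac12\int_{\partial H}h\varphi,\qquad
p_\pm=(0,\pm R,0),\qquad L=u(0)-u(R).
\]

\begin{defn}
The weighted length of a rectifiable curve $c$ in $H$ is
$\ell(c)=\int_c|\nabla\varphi|\,ds$. The associated distance on $H$ is denoted by
$d$.
\end{defn}

The weighted length of a curve is at least the change of $\varphi$ along it. In
particular $d(p_\pm,0)=L$, and the straight segment from $p_-$ to $p_+$ has
weighted length $2L$. Curves that leave the channel can be far shorter. The next
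lemma shows that they gain nothing if they are obliged to pass near the origin.

\begin{lem}\label{lem:length}
There is an $r_0\in(0,\frac14)$ such that every curve in $H$ from $p_-$ to $p_+$
that meets $N=\{X\in H:|X|\le r_0\}$ has weighted length at least $2L$.
\end{lem}

\begin{proof}
Let $S$ be the boundary of $U$ relative to $H$. It is compact and misses the
segment $[p_-,p_+]$. We first claim that there is a $\kappa>0$ such that every
curve from $p_+$ or $p_-$ to $0$ that meets $S$ has $\ell\ge L+\kappa$.

Suppose instead that such curves $c_n$, starting say at $p_+$, have
$\ell(c_n)\to L$. By Lemma~\ref{lem:channel}(1), $d(0,S)>0$. Choose a half-ball
$V$ about the origin, not containing $p_+$, on which
$d(0,\cdot)\le\frac12d(0,S)$. A curve from $p_+$ that visits $V$, then $S$, and
then $0$ has $\ell\ge L+d(0,S)$. So for large $n$ the part $c_n'$ of $c_n$ up to
its first point on $S$ lies in $U\setminus V$. There $|\nabla\varphi|$ is bounded
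below, so the Euclidean lengths of the $c_n'$ are bounded, and a subsequence
converges uniformly to a Lipschitz curve $c$ from $p_+$ to $S$.

The quantity $\int(|\nabla\varphi|\,ds-d\varphi)$ is non-negative and additive
along curves, and equals $\ell(c_n)-L$ on $c_n$. By lower semicontinuity it
vanishes on $c$. Therefore $c$ follows the trajectory of $\nabla\varphi$ from
$p_+$. That trajectory runs along the $y$-axis towards $0$ and never meets $S$.
This contradiction proves the claim.

Now take $r_0<\frac14$ so small that $d(0,\cdot)\le\kappa/2$ on $N$. Let $c$ join
$p_-$ to $p_+$ through a point $X\in N$. If $c$ stays in $U$, then
Lemma~\ref{lem:channel}(3) gives
\[
\ell(c)\ge\int_{-R}^R|u'|\,dy=2L .
\]
Otherwise cut $c$ at $X$ and join $X$ to $0$. This gives two curves, from $p_-$
and from $p_+$ to $0$, at least one of which meets $S$. Hence
$\ell(c)+2d(0,X)\ge2L+\kappa$, and again $\ell(c)\ge2L$.
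\end{proof}

We fix this $r_0$ and put
\[
\rho=\min\{d(0,X):X\in H,\ |X|=r_0\}>0 .
\]

\section{Results: Link and the energy barrier}
\label{sec:tubes}

We open a narrow groove along the channel and place the two tubes in it. The
construction depends on a tolerance $\tau>0$ and on a scale $\eps>0$, which is
chosen last. Constants in $O(\cdot)$ may depend on everything except $\eps$ and
the deformation. Let $P=\{\xi\in\R^2:\xi_2\ge0\}$, and define $\alpha(y)>0$ by
\begin{equation}\label{eq:area}
\frac\pi2\,\alpha(y)^2=A(y):=\bigl(u'(y)^2+\tau^2\bigr)^{-1/2}.
\end{equation}
The groove will have radius $\eps\alpha(y)$ and cross-section $\eps^2A(y)$.

\medskip
\emph{The groove.} Choose a smooth non-decreasing function $q$ on $[0,\infty)$,
vanishing exactly on $[0,1]$ and equal to $1$ for large arguments, such that the
Jacobian $j$ of the map $\xi\mapsto q(|\xi|)\xi$ satisfies
\begin{equation}\label{eq:j}
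\int_{P\cap\{|\xi|>1\}}(j-1)^2\,d\xi\le\frac\pi2\,\tau .
\end{equation}
To obtain $q$, start from $q_0(t)=(1-t^{-2})^{1/2}$, for which $j=1$ when $t>1$.
Multiplying $q_0$ by a smooth step of width $s$ at $t=1$ keeps $j$ bounded and
contributes $O(s)$ to \eqref{eq:j}. Cutting off $1-q_0$ between $T$ and $2T$
contributes $O(T^{-2})$.

For a small $\tau'>0$ with $R+2\tau'<R'$, let $\zeta$ be smooth with values in
$[0,1]$, equal to $1$ exactly for $|y|\le R+\tau'$ and to $0$ for
$|y|\ge R+2\tau'$. Set
\[
\theta_y(\xi)=\bigl[1-\zeta(y)+\zeta(y)\,q(|\xi|/\alpha(y))\bigr]\,\xi ,
\]
and let $J_y$ be the Jacobian of $\theta_y$. It is bounded independently of
$\tau'$, and equals $1$ outside a fixed disc. We may therefore fix $\tau'$ so
that
\begin{equation}\label{eq:ends}
\frac12\int_{|y|>R}u'(y)^2\int_P(J_y-1)^2\,d\xi\,dy\le\tau .
\end{equation}

Let $\Xi:H\to H$ keep $y$ fixed and send $(x,z)=\eps\xi$ to $\eps\theta_y(\xi)$.
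This smooth map collapses the groove
\[
G=\{X\in H:|y|\le R+\tau',\ x^2+z^2\le\eps^2\alpha(y)^2\}
\]
onto a segment of the $y$-axis, and maps $H\setminus G$ diffeomorphically onto
the complement of that segment. It is the identity outside an
$O(\eps)$-neighbourhood of the segment $|y|\le R'$. Let $B^a$ be the field whose
flux form is the pull-back under $\Xi$ of the flux form of $-\nabla\varphi$. It
vanishes on $G$. Since $\Xi$ preserves $\partial H$ and $h$ vanishes near the
$y$-axis, $B^a$ has boundary flux $h$ for small $\eps$.

\medskip
\emph{The long tube.} Take a smooth $\nu_1\ge0$ with compact support in the open
half-disc $\{|\xi|<1,\ \xi_2>0\}$, such that
\[
\int\nu_1=1,\qquad\int\nu_1^2\le\frac2\pi(1+\tau).
\]
Let $e_0$ be smooth and unbounded, zero on $(-\infty,0]$, with $e_0'>0$ on
$(0,\infty)$. Put $e(y)=\eps\,e_0((|y|-R)/\eps)$ and
\[
\Theta_1(X)=\frac1{\eps\alpha(y)}\Bigl(x,\ \sqrt{z^2+e(y)^2}\Bigr).
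\]
For $\xi\in\supp\nu_1$ and small $\eps$ the set $a_\xi=\{\Theta_1=\xi\}$ is an
arc in $G$ along which $y$ is monotone. It runs along the groove for $|y|\le R$
and then bends down to meet $\partial H$ within $O(\eps)$ of $p_\pm$.

\medskip
\emph{The staple.} Put $\Theta_2(X)=\eps^{-1}(\sqrt{x^2+z^2},\,y)$. Take a smooth
$\nu_2\ge0$ with $\int\nu_2=\mu$, supported in a closed disc on which
\[
\alpha(0)\max_{\supp\nu_1}|\xi|<\xi_1<\alpha(0).
\]
For $\xi\in\supp\nu_2$ the set $b_\xi=\{\Theta_2=\xi\}$ is a semicircle about the
$y$-axis, within $O(\eps)$ of the origin. For small $\eps$ it lies in $G$ and
passes over all the arcs $a_{\xi'}$.

\medskip
For $i=1,2$ let $B^i$ be the field with flux form
$\eps^2\,\Theta_i^*(\nu_i\,d\xi_1\wedge d\xi_2)$. The maps $\Theta_i$ are smooth
near the supports of these forms. The lines of $B^1$ and $B^2$ are the arcs
$a_\xi$ and $b_\xi$, and their total fluxes are $\eps^2$ and $\mu\eps^2$. Both
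fields are bounded uniformly in $\eps$. We define
\[
B_0=B^a+B^1+B^2 .
\]
At each point at most one of the three terms is non-zero.

\begin{lem}\label{lem:upper}
If $\tau$ is small enough, then for all sufficiently small $\eps$
\begin{equation}\label{eq:upper}
W(B_0)\le W_0+\bigl(2L+\tfrac12\mu\rho\bigr)\eps^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:reference}
\Wp=W_0+O(\eps^3),\qquad
\Wo=W_0+2\bigl(u(R)+\mu u(0)\bigr)\eps^2+O(\eps^3).
\end{equation}
\end{lem}

\begin{proof}
The region in which $\Xi$ is not the identity has volume $O(\eps^2)$. In it
$\nabla\varphi=(0,u'(y),0)+O(\eps)$. The $y$-derivative of $\eps\theta_y$ is also
$O(\eps)$, so that $B^a=(0,-u'(y)J_y(\xi),0)+O(\eps)$ there. Each $\theta_y$ is a
monotone radial map equal to the identity far out, and so $\int_P(J_y-1)=0$.
Consequently
\[
W(B^a)-W_0=\frac{\eps^2}2\int u'^2\int_P(J_y^2-1)+O(\eps^3)
=\frac{\eps^2}2\int u'^2\int_P(J_y-1)^2+O(\eps^3).
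\]
For $|y|\le R$ we have $J_y=0$ on the half-disc of radius $\alpha(y)$. By
\eqref{eq:j} the last inner integral is then at most $(1+\tau)A(y)$. The
remaining values of $y$ are covered by \eqref{eq:ends}.

For $|y|\le R$ the long tube has
$|B^1|=\alpha^{-2}\nu_1(\xi/\alpha)+O(\eps)$, where $\xi=(x,z)/\eps$. Its two
bends and the whole staple have volume $O(\eps^3)$. Hence
\[
W(B^1)+W(B^2)\le\frac{\eps^2}2(1+\tau)\int_{-R}^R\frac{dy}{A(y)}+O(\eps^3).
\]
By \eqref{eq:area}, $\frac12(u'^2A+1/A)\le(u'^2+\tau^2)^{1/2}\le|u'|+\tau$.
Adding the estimates gives
\[
W(B_0)-W_0\le\bigl[(1+\tau)(2L+2R\tau)+\tau\bigr]\eps^2+O(\eps^3),
\]
which implies \eqref{eq:upper} for small $\tau$.

The boundary flux of $B_0$ is $f=h+f_1$. Here $f_1$ is bounded and is supported,
away from $\supp h$, within $O(\eps)$ of the three points $p_-$, $0$, $p_+$.
Therefore $\int|f_1|\varphi_{|f_1|}=O(\eps^3)$, and \eqref{eq:energies} gives
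\[
\Wp=W_0+\int f_1\varphi+O(\eps^3),\qquad
\Wo=W_0+\int|f_1|\varphi+O(\eps^3).
\]
The feet at $p_\pm$ carry fluxes of size $\eps^2$ and opposite sign, and the two
feet near $0$ carry $\pm\mu\eps^2$. As $\varphi(p_+)=\varphi(p_-)=u(R)$, we
obtain \eqref{eq:reference}.
\end{proof}

We fix $\tau$ as in this lemma. The next estimate is a matching lower bound,
valid for every deformed state.

\begin{lem}\label{lem:lower}
For every ideal deformation of $B_0$ and every $t$,
\begin{equation}\label{eq:lower}
W(B_t)\ge W_0+\eps^2\int\ell(g_ta_\xi)\,\nu_1(\xi)\,d\xi
+\eps^2\int\ell(g_tb_\xi)\,\nu_2(\xi)\,d\xi .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $W(B_t)$ is finite. Write $B_t=B^a_t+B^1_t+B^2_t$ for the
three transported fields. Then $|B_t|=|B^a_t|+|B^1_t|+|B^2_t|$. Integrating the
inequality $\frac12|B_t|^2\ge|B_t|\,|\nabla\varphi|-\frac12|\nabla\varphi|^2$
gives
\[
W(B_t)\ge-W_0-\int_HB^a_t\cdot\nabla\varphi
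+\int_H\bigl(|B^1_t|+|B^2_t|\bigr)|\nabla\varphi| .
\]
The field $B^a_t$ is divergence-free and has boundary flux $h$, so
\begin{equation}\label{eq:parts}
-\int_HB^a_t\cdot\nabla\varphi=\int_{\partial H}h\varphi=2W_0 .
\end{equation}
There is no contribution from infinity. Indeed $B^a_t\in L^2$, while a cut-off
$\chi_n$ at radius $n$ has $\|\varphi\nabla\chi_n\|_{L^2}=O(n^{-1/2})$.

Finally, $B^i_t$ has the flux form
$\eps^2(\Theta_i\circ g_t^{-1})^*(\nu_i\,d\xi_1\wedge d\xi_2)$. The coarea
formula for the map $\Theta_i\circ g_t^{-1}$ turns
$\int|B^i_t|\,|\nabla\varphi|$ into the corresponding term of \eqref{eq:lower}.
\end{proof}

It remains to use the topology. To give two open arcs a link we complete them by
fixed continuations, in the manner of Alexander \& Antman \cite{alexander82}; see
also \cite{berger84,heijden03}.

\begin{lem}\label{lem:link}
Let $\eps$ be small, and suppose that $g_tb_\xi\subset N$ for one
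$\xi\in\supp\nu_2$. Then $g_ta_{\xi'}$ meets $N$ for every $\xi'\in\supp\nu_1$.
\end{lem}

\begin{proof}
Close $b_\xi$ by its mirror image in $\partial H$. Close $a_{\xi'}$ by descending
vertically from each foot to $z=-1$ and joining the two ends by a segment. The
second closed curve crosses the flat disc bounded by the first exactly once, and
does so transversally. Their linking number is therefore $\pm1$.

Extend the maps $g_t$ by the identity to $z<0$. The two closed curves then move
continuously and stay disjoint, so their linking number does not change. If
$g_tb_\xi\subset N$, the first curve lies in the ball $|X|\le r_0$. If also
$g_ta_{\xi'}$ missed $N$, the second would miss this ball, since
$r_0<\frac14$ and $R>\frac12$. The linking number would then be zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta=\mu\rho\eps^2$, and consider an ideal deformation with
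$W(B_t)\le W(B_0)+\delta$ for all $t$. By \eqref{eq:upper},
\begin{equation}\label{eq:budget}
W(B_t)\le W_0+\bigl(2L+\tfrac32\mu\rho\bigr)\eps^2 .
\end{equation}
We follow the lowest line of the staple by means of
\[
m(t)=\min_{\xi\in\supp\nu_2}\ \max_{X\in b_\xi}|g_t(X)| .
\]
This function is continuous, and $m(0)=O(\eps)<r_0$.

Whenever $m(t)\le r_0$, Lemma~\ref{lem:link} shows that every arc $g_ta_\xi$
meets $N$. Its feet are within $O(\eps)$ of $p_\pm$, so Lemma~\ref{lem:length}
gives
\begin{equation}\label{eq:long}
\ell(g_ta_\xi)\ge2L-O(\eps)\qquad\text{for all }\xi\in\supp\nu_1 .
\end{equation}
Suppose that $m(t)=r_0$ for some $t$. Then \eqref{eq:long} holds at that time. In
addition, every arc $g_tb_\xi$ starts and ends within $O(\eps)$ of the origin and
reaches the hemisphere $|X|=r_0$. Thus $\ell(g_tb_\xi)\ge2\rho-O(\eps)$, and
Lemma~\ref{lem:lower} yields
\[
W(B_t)\ge W_0+(2L+2\mu\rho)\eps^2-O(\eps^3).
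\]
For small $\eps$ this contradicts \eqref{eq:budget}.

We conclude that $m(t)<r_0$, and hence that \eqref{eq:long} holds, for all $t$.
By Lemma~\ref{lem:lower} and \eqref{eq:reference},
\[
W(B_t)-\Wp\ge2L\eps^2-O(\eps^3),\qquad
\Wo-\Wp=2\bigl(u(R)+\mu u(0)\bigr)\eps^2+O(\eps^3).
\]
Lemma~\ref{lem:channel}(2) gives
\[
\frac{L}{u(R)+\mu u(0)}>\frac{1-\mu}{2\mu}=K .
\]
None of the error terms depends on the deformation, so part 2 of the theorem
holds once $\eps$ is small enough.

For part 1, recall that $z$ increases strictly along the interior lines of
$-\nabla\varphi$. Those that start where $h>0$ run to infinity, because the field
has no zero with $z>0$. They carry the entire flux $\int h$ through each
horizontal plane, and so account for almost all lines. Being graphs over the
$z$-axis, they are unknotted. Each of them keeps a positive distance from
$\Xi(G)$, and along its preimage $\Xi$ agrees with a diffeomorphism of $H$,
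obtained by altering $\Xi$ close to $G$. The corresponding lines of $B^a$ are
therefore unknotted too.

The arcs $a_\xi$ are graphs over the $y$-axis and the arcs $b_\xi$ are
semicircles, so these are also unknotted. Sliding the staple and its feet along
the groove, beyond the end of the long tube, leaves two separate arches.
\end{proof}

\section{Critique of the construction}
\label{sec:crit}

Several features of the example might seem to be responsible for the effect. We
consider them in turn.

\textbf{The net flux can be made zero.}
The ambient lines of $B_0$ are open, but the proof makes no use of this. Fix all
the parameters, including $\eps$. Let $k\ge0$ be smooth and supported in an
annulus about the origin of $\partial H$, with $\int k=\int h$, and put
$k_D(Y)=D^{-2}k(Y/D)$. In the definition of $B^a$ replace $-\nabla\varphi$ by
$-\nabla(\varphi-\varphi_{k_D})$.

The added field has energy $O(1/D)$ and tends to zero uniformly near the groove.
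So $W(B_0)$, $\Wp$ and $\Wo$ change by amounts that vanish as $D\to\infty$. We
keep the original weight $|\nabla\varphi|$. The only change in the lower bound is
then in \eqref{eq:parts}, whose right-hand side becomes
$\int(h-k_D)\varphi=2W_0-O(1/D)$. The inequalities that conclude the proof are
strict, so part 2 of Theorem~\ref{thm:main} and Corollary~\ref{cor:relax} persist
for large $D$.

The ambient lines are now, up to the map $\Xi$, those of a potential field that
decays like $|X|^{-3}$. Such a field has no recurrent lines and sends no flux to
infinity. Thus almost every line has both feet on the boundary.

\textbf{The staple supplies the barrier, not the energy.}
The stored energy $2L\eps^2$ belongs to the long tube and to the ambient field it
displaces. The staple adds only $O(\eps^3)$. Its role is to make \eqref{eq:long}
hold for \emph{every} line of the long tube as long as \emph{one} line of the
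staple stays low. For this we need the link of each pair of lines; the total
mutual helicity of the two tubes would not give Lemma~\ref{lem:link}.

\textbf{The excess is local.}
The stored energy is large compared with $\Wo-\Wp$, and the barrier is a fraction
of it that does not vanish as $\eps\to0$. Both are small compared with the energy
$W_0$ of the ambient field. We make no claim that $W/\Wo$ is large. The boundary
flux is also specially chosen, and we do not decide whether such a barrier exists
for a prescribed flux, such as that of a dipole outside a sphere.

\textbf{The relaxed state need not be smooth.}
The field $B_0$ is not itself force-free. Corollary~\ref{cor:relax} gives smooth
fields that are force-free in the limit, with energies bounded away from $\Wo$
from above. We expect current sheets to form between the tubes and the ambient
field, and we have not shown that the fields converge strongly. What is
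established is the failure of the open field energy as a limit on stable storage
and on ideal relaxation. The existence of a smooth force-free minimiser in
$\mathcal C$ is not asserted.

\section{Discussion}
\label{sec:disc}

The comparison between closed and open fields goes back to Barnes \& Sturrock
\cite{barnes72}. The upper bound was conjectured by Aly \cite{aly84} and
supported by the arguments in \cite{aly91,sturrock91}; a review is given in
\cite{wiegelmann12}. Much of the later literature accepts the bound and looks for
ways of avoiding it. One may open only part of the flux
\cite{wolfson92,rachmeler09}, or remove the overlying field by reconnection
\cite{antiochos99}. One may also admit a rope of flux that is detached from the
boundary, in which case axisymmetric computations give energies above $\Wo$
\cite{hu03,flyer04}.

The work closest to ours is that of Choe \& Cheng \cite{choe02}. They computed
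equilibria of interlocking flux systems, generated by footpoint motions and
containing tangential discontinuities, and found energies above that of the open
field. The use of two interlocking systems for this purpose is theirs. Their
evidence is numerical, and does not give a lower bound over all ideal
deformations. We know of no earlier proof of a three-dimensional energy barrier
above $\Wo$.

Relaxation within an ideal orbit, and the possibility that it ends in a local
minimum, were put forward by Moffatt \cite{moffatt85,moffatt90}. The familiar
lower bounds for the energy, in terms of helicity or crossing numbers
\cite{freedman91,berger93}, hold on the whole orbit. Ours holds on the part of
the orbit that can be reached below a given energy, and this is why it is not
defeated by sending the entanglement to infinity. In this respect it resembles
the Gordian split link of Coward \& Hass \cite{coward15}, where a short loop
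blocks a motion that topology alone would allow.

Two classical ideas enter the estimates. That lines of force behave like rays in
a medium of refractive index $|B|$ is Parker's optical analogy \cite{parker94},
and Lemma~\ref{lem:lower} can be read as an inequality expressing it. The link of
arcs anchored in a plane underlies the relative helicity of Berger \& Field
\cite{berger84}. Together they reduce the energy of a thin tube to a weighted
length, with an error small enough to detect the cost of stretching the staple.

\appendix
\section{Proof of Lemma~\ref{lem:channel}}

Let $\sigma$ be smooth and even, supported in $[-1,1]$, with $\sigma(0)=1$ and
$\sigma'<0$ on $(0,1)$. Let $\eta\ge0$ be smooth and even, positive exactly for
$1<|x|<2$, with $\int\eta=1$. Choose $\frac12<R<R'<1$ with $\sigma(R)<\mu$. For
small $w>0$ put
\[
h(x,y)=w^{-1}\eta(x/w)\,\sigma(y).
\]
The potential is smooth on $H$ and is given by
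\begin{equation}\label{eq:phi}
\varphi(x,y,z)=\frac1{2\pi}\iint
\frac{\eta(\lambda)\,\sigma(y-s)}{\sqrt{(x-w\lambda)^2+s^2+z^2}}\,d\lambda\,ds .
\end{equation}
For $|x|<w$ this formula defines a harmonic function across $z=0$, even in $x$
and in $z$.

\medskip
\emph{Part 1.} It is clear from \eqref{eq:phi} that $\varphi_z<0$ for $z>0$. For
fixed $x$ and $z$, the function $\varphi$ is the convolution in $y$ of $\sigma$
with an even, locally integrable kernel $\Gamma$ that decreases strictly with
$|s|$. Hence
\[
\varphi_y=\int_0^1\sigma'(s)\,[\Gamma(y-s)-\Gamma(y+s)]\,ds<0\qquad(y>0).
\]
Any zero of $\nabla\varphi$ must therefore lie on the $x$-axis, and by symmetry
we may take $x\ge0$. For $w<x<2w$ we have $\varphi_z=-h<0$. For $x\ge2w$ all the
sources lie on one side, so $\varphi_x<0$. For $|x|<w$ we have $\varphi_{zz}<0$
by \eqref{eq:phi}, and $\varphi_{yy}\le0$ because $y=0$ is a maximum. Thus
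$\varphi_{xx}>0$ there, and $\varphi_x>0$ for $0<x\le w$. Only the origin
remains.

\medskip
\emph{Part 2.} All estimates below are uniform for $|y|\le1$ as $w\to0$. Writing
$\sigma(y-s)=\sigma(y)+O(|s|)$ for $|s|\le2$ in \eqref{eq:phi}, we find
\[
u(y)=\frac1\pi\,\sigma(y)\log\frac1w+O(1).
\]
So $u(R)/u(0)\to\sigma(R)<\mu$. The same argument, applied to the derivatives of
$\sigma$, shows that $u'$, $u''$ and $u'''$ are $O(\log(1/w))$.

\medskip
\emph{Part 3.} On the $y$-axis,
\[
\varphi_{zz}=-\frac1{2\pi}\iint
\frac{\eta(\lambda)\,\sigma(y-s)}{(w^2\lambda^2+s^2)^{3/2}}\,d\lambda\,ds
=-\frac{c\,\sigma(y)+O(w)}{w^2},\qquad
c=\frac1\pi\int\frac{\eta(\lambda)}{\lambda^2}\,d\lambda>0,
\]
and likewise $\varphi_{yzz}=O(w^{-2})$. Laplace's equation then gives
$\varphi_{xx}=w^{-2}(c\,\sigma(y)+O(w))$ and $\varphi_{yxx}=O(w^{-2})$. Since
$\varphi$ is even in $x$ and $z$,
\[
|\nabla\varphi|^2=u'^2+(\varphi_{xx}^2+u'\varphi_{yxx})\,x^2
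+(\varphi_{zz}^2+u'\varphi_{yzz})\,z^2+O_w\bigl((x^2+z^2)^2\bigr),
\]
with the coefficients evaluated on the axis. The coefficients of $x^2$ and $z^2$
both equal $w^{-4}(c^2\sigma(y)^2+O(w))$. As $\sigma\ge\sigma(R')>0$ on
$[-R',R']$, they are positive on this interval when $w$ is small. Fix such a $w$,
small enough for part 2 as well. Then $|\nabla\varphi|\ge|u'(y)|$ on $U$ for
sufficiently small $r$. \qed

\end{document}
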